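\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}

\begin{document}
\title[Preservation of the K\"ahler condition]{Preservation of the K\"ahler condition beyond scaling invariant curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Tam showed that a complete Ricci flow with K\"ahler initial metric stays K\"ahler if $|\Rm|\le a/t$. We replace $a/t$ by $k(t)^2(1+d)^2$, where $k$ is any nonincreasing integrable function and $d$ is the distance from a point. This allows $at^{-\gamma}$ for every $\gamma<2$. Nonnegative bisectional curvature is preserved under the same bound. In complex dimension two we prove that the scalar curvature bound $R\le k(t)^2$ alone preserves the K\"ahler condition. If the initial K\"ahler metric is Ricci-flat, no bound is needed in any dimension: every complete Ricci flow starting from it is static. None of these results assumes noncollapsing.
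\end{abstract}
\maketitle

\section{Introduction}

In \cite{HT}, Huang and Tam considered a complete Ricci flow $g(t)$ on $M\times[0,T]$ satisfying
\begin{equation}\label{e-at}
|\Rm(g(t))|\le a/t
\end{equation}
and proved that $g(t)$ is K\"ahler whenever $g(0)$ is. This extended results of Hamilton \cite{H82} and Shi \cite{Shi} for flows of bounded curvature. Here and below, manifolds are connected, and a flow is called complete if it is smooth up to the initial time and each $g(t)$ is complete.

Later work has stayed close to the scaling invariant condition \eqref{e-at}. Lee and Tam \cite{LT2} obtained local maximum principles for such flows, Cook \cite{Cook} studied product structures, and Lee \cite{Lee} proved uniqueness in the class \eqref{e-at}. Recently Huang and Peng \cite{HP2,HP3} proved pseudolocality for arbitrary complete flows. In particular, \eqref{e-at} holds automatically for a short time if $g(0)$ has Ricci curvature bounded below and injectivity radius bounded away from zero. They also showed in \cite{HP1} that on a complex surface the K\"ahler condition is preserved if the flow is assumed to remain Hermitian.

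What one would most like to know is this:

\smallskip
{\it Question: Does every complete Ricci flow with K\"ahler initial metric remain K\"ahler?}
\smallskip

We give three results in this direction. Call $k:(0,T]\to(0,\infty)$ {\it admissible} if it is continuous, nonincreasing, and
\[
\int_0^Tk(t)\,dt<\infty .
\]
Condition \eqref{e-at} corresponds to $k^2=a/t$. One may also take $k^2=at^{-\gamma}$ with $1<\gamma<2$, or $k^2=at^{-2}|\log t|^{-3}$ near $t=0$.

\begin{thm}\label{t-1}
Let $g(t)$ be a complete Ricci flow on $M\times[0,T]$ such that $g(0)$ is K\"ahler for a complex structure $J$. Suppose that
\begin{equation}\label{e-hyp}
|\Rm|(x,t)\le k(t)^2\big(1+d_{g(t)}(x_0,x)\big)^2
\end{equation}
for some $x_0\in M$ and some admissible $k$. Then $g(t)$ is K\"ahler for $J$ for all $t\in[0,T]$.
\end{thm}

It was also shown in \cite{HT} that nonnegative holomorphic bisectional curvature is preserved under \eqref{e-at} when $a$ is small. The smallness was removed in \cite{LT1}. We obtain:

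\begin{cor}\label{c-1}
In the situation of Theorem \ref{t-1}, if $g(0)$ has nonnegative holomorphic bisectional curvature, then so has every $g(t)$.
\end{cor}

The reason for Theorem \ref{t-1} is that a potential of size $k^2$ lets a disturbance travel at speed comparable to $k$. If $k$ is integrable, nothing can arrive from infinity. For K\"ahler surfaces we go much further and assume nothing about the Ricci tensor or the full curvature tensor.

\begin{thm}\label{t-2}
Let $g(t)$ be a complete Ricci flow on $M\times[0,T]$ such that $(M,J,g(0))$ is K\"ahler of complex dimension two. Suppose that the scalar curvature satisfies $R\le k(t)^2$ for some admissible $k$. Then $g(t)$ is K\"ahler for $J$ for all $t\in[0,T]$.
\end{thm}

The curvature in Theorem \ref{t-2} may be unbounded on every time slice. The main step is Proposition \ref{p-half}, a pseudolocality estimate for the self-dual half of the curvature which allows collapsing.

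For Calabi--Yau initial data we answer the Question completely.

\begin{thm}\label{t-3}
Let $g_0$ be a complete Ricci-flat K\"ahler metric in any dimension. Then every complete Ricci flow with $g(0)=g_0$ satisfies $g(t)\equiv g_0$.
\end{thm}

The same holds for restricted holonomy $G_2$ or $\mathrm{Spin}(7)$, see Theorem \ref{t-spin}. Huang and Peng proved this conclusion for flat metrics and for Ricci-flat metrics with injectivity radius bounded away from zero \cite{HP2}, and for flows already known to be K\"ahler \cite{HP1}. The proof in \cite{HP2} uses entropy, while ours uses spinors.

We do not settle the Question in general, and we do not know whether Theorem \ref{t-2} holds in higher dimensions. The exponent $2$ is the limit of the maximum principle used here (Remark \ref{r-sharp}), but we have no Ricci flow showing that it is sharp for the theorems.

Section \ref{s-max} contains the maximum principles, and Section \ref{s-kahler} the proofs of Theorem \ref{t-1} and Corollary \ref{c-1}. In Section \ref{s-half} we estimate the self-dual curvature. Theorems \ref{t-2} and \ref{t-3} are proved in Sections \ref{s-surface} and \ref{s-spin}.

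\section{Maximum principles}\label{s-max}

In this section $g(t)$ is any complete solution of $\p_tg=-2\Ric$ on $M\times[0,T]$, and $m$ is the real dimension of $M$. Write $\Box=\p_t-\Delta$, and write $d_t$, $B_t$, $dV_t$ for the distance, balls and volume of $g(t)$.

The function $d=d_t(x_0,x)$ is locally Lipschitz and proper on $M\times[0,T]$, because $B_t(x_0,r)\subset B_s(x_0,r+1)$ for $t$ near $s$. Put $\theta=\phi(d)$, where $\phi$ is smooth, $0\le\phi'\le1$, $\phi=2$ near $[0,1]$, and $\phi(d)=d$ for $d\ge3$. Then $\theta\ge d$. Since $\Ric$ is bounded on $\{d\le1\}$, Perelman's estimate \cite[Lemma 8.3(a)]{P} gives a constant $c_0\ge1$, depending on the flow, with
\begin{equation}\label{e-theta}
|\n\theta|\le1,\qquad \Box\theta\ge-c_0 .
\end{equation}
This holds in the sense of upper barriers, so $\theta$ may be treated as smooth in the maximum principle arguments below. It therefore also holds in the sense of distributions \cite{Ish}. By subtracting $\e(\theta+2c_0t)$ one sees that bounded subsolutions of the heat equation obey the maximum principle.

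Fix a smooth nonincreasing $\varphi$ with $\varphi=1$ on $(-\infty,1]$ and $\varphi=0$ on $[2,\infty)$. The first lemma is a version of Chen's argument \cite{Chen}.

\begin{lma}\label{l-ric}
Let $\alpha,\delta>0$ and $b\ge0$, and let $X$ be a time-dependent vector field. Let $f$ be continuous on $M\times[s,T]$. Suppose that on $\{f>b\}$ it is smooth and
\[
\Box f\le\la X,\n f\ra-\alpha f^2-\delta|X|^2f .
\]
Then $f\le b+\frac1{\alpha(t-s)}$. If $f\le b$ at time $s$, then $f\le b$ everywhere.
\end{lma}

\begin{proof}
Let $\beta=\frac1{\alpha(t-s)}$ in the first case and $\beta=0$ in the second. For $r\ge1$ the function $\zeta=\varphi(\theta/r)^2$ satisfies $\Box\zeta\le C/r$ and $|\n\zeta|^2\le C\zeta/r$. Fix $\e>0$. At a first point where $\zeta f=b+\e+\beta$ we have $\zeta\n f=-f\n\zeta$, and so
\[
-\alpha\beta^2=\beta'\le\Box(\zeta f)\le-\alpha\zeta f^2+\frac Crf\le-f\Big(\alpha\beta+\alpha\e-\frac Cr\Big).
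\]
As $f>\beta$, this is impossible for large $r$. Let $r\to\infty$ and then $\e\to0$.
\end{proof}

The proof applies to any smooth family of metrics having an exhaustion function that satisfies \eqref{e-theta}. Since $\Box R=2|\Ric|^2$, the lemma gives Chen's bounds: $R\ge-m/(2t)$, and $R\ge0$ if this is true initially.

We use Uhlenbeck's trick throughout. Tensor and spinor bundles are thus fixed bundles with fixed metrics, $\p_t$ is taken in this gauge, and indices refer to orthonormal frames. If $F_{ij}=[\n_i,\n_j]$ is the curvature of such a bundle, the second Bianchi identity shows that the time derivative of its connection is the $1$-form $\n_iF_{ij}$. Hence for every section $\sigma$,
\begin{equation}\label{e-comm}
\Box\n_j\sigma=\n_j\Box\sigma-2F_{ij}\n_i\sigma .
\end{equation}
Every bounded smooth section $\sigma_0$ is the initial value of a smooth solution of $\Box\sigma=0$ with $|\sigma|\le\sup|\sigma_0|$. To see this, solve Dirichlet problems on an exhaustion, and use $\Box|\sigma|^2=-2|\n\sigma|^2$ and interior estimates.

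Next we bound the Laplacian of a Lipschitz solution by the scalar curvature. Related computations appear in \cite{BZ,HP2}.

\begin{lma}\label{l-v}
Let $v_0$ be $1$-Lipschitz for $g(s)$. There is a continuous $v$ on $M\times[s,T]$ with $v(\cdot,s)=v_0$, which for $t>s$ is smooth and satisfies
\[
\Box v=0,\qquad|\n v|\le1,\qquad(\Delta v)^2\le2R+\frac{2m}{t-s}.
\]
\end{lma}

\begin{proof}
First let $v_0$ be smooth and bounded, and let $v$ be the bounded solution. We have $\Box|\n v|^2=-2|\n^2v|^2$. With $\zeta$ as above, $\zeta|\n v|^2+Cr^{-1}v^2$ is therefore a bounded subsolution for suitable $C$. Letting $r\to\infty$ gives $|\n v|\le1$.

For $\mu\in\mathbb R$ put $Q=2(R+\mu\Delta v)+\mu^2(1-|\n v|^2)$. Since $\Box\Delta v=2\la\Ric,\n^2v\ra$, on $\{Q<0\}$ we have
\[
\Box Q\ge2|\Ric+\mu\n^2v|^2\ge\frac2m(R+\mu\Delta v)^2\ge\frac{Q^2}{2m}.
\]
So $Q\ge-2m/(t-s)$ by Lemma \ref{l-ric}. At a given point choose $\mu=-\Delta v$ to get the last inequality. It gives a locally uniform integrable bound for $\p_tv$, so the general case follows by approximating $v_0$.
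\end{proof}

Suppose that $m=4$ and $|R|\le\ell^{-2}$ on $M\times[s,s+\ell^2]$. Then $|\Delta v|\le4(t-s)^{-1/2}$ there, and $|v-v_0|\le8\ell$. Taking $v_0=d_s(x,\cdot)$ we get
\begin{equation}\label{e-dist}
d_s(x,y)\le d_{s+\ell^2}(x,y)+16\ell .
\end{equation}

We now come to the finite speed estimate. Let $\lambda$ and $r$ be continuous, piecewise $C^1$ functions on an interval $[0,T']\subset[0,T]$ such that
\begin{equation}\label{e-lambda}
\lambda\ge c_0,\qquad-\lambda^3\le\lambda'\le0,\qquad r'=-\Lambda\lambda
\end{equation}
for a constant $\Lambda\ge1$. At corners, time derivatives are taken from the left. Put $z=\lambda(\theta-r)$. On the compact set $\{z\le0\}$,
\begin{equation}\label{e-z}
|\n z|\le\lambda,\qquad\Box z\ge(\Lambda-1)\lambda^2 .
\end{equation}

\begin{lma}\label{l-speed}
\begin{enumerate}
\item[(i)] Suppose that on $\{z\le0\}$ we have $f\ge0$, $0\le w\le1$, $f(\cdot,0)=0$, and, where $f>0$,
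\[
\Box w\ge f,\qquad\Box f\le-\delta\frac{|\n f|^2}f+b\lambda^2f .
\]
Then $f\le C(b,\delta)\lambda^2$ on $\{z\le-1\}$.
\item[(ii)] Let $\Theta$ be continuous on $\{z\le-1\}$, with $0\le\Theta\le b_1\lambda^2$ and $\Theta(\cdot,0)=0$. Suppose that $\Box\Theta\le b\lambda^2\Theta$ in the barrier sense where $\Theta>0$. If $\Lambda\ge b+4$, then $\Theta\le b_1\lambda^2e^{z+1}$ on $\{z\le-1\}$.
\end{enumerate}
\end{lma}

\begin{proof}
(i) Let $\zeta=\varphi(z+2)^2$. By \eqref{e-z}, $\Box\zeta\le C\lambda^2$ and $|\n\zeta|^2\le C\lambda^2\zeta$ with $C$ absolute. As $(\lambda^{-2})'\le2$, we get $\Box(\lambda^{-2}\zeta f)\le C_1f$ where $\zeta f>0$, with $C_1=C_1(b,\delta)$. Hence $\lambda^{-2}\zeta f-(C_1+1)w$ has no positive maximum.

(ii) By \eqref{e-lambda} and \eqref{e-z}, $h=b_1\lambda^2e^{z+1}$ satisfies $\Box h\ge(\Lambda-4)\lambda^2h$. Also $\Theta\le h$ where $z=-1$ or $t=0$. So $e^{-Nt}(\Theta-h)$ has no positive maximum if $N>b\lambda(0)^2$.
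\end{proof}

Finally, let $k$ be admissible and $N\ge1$. The function
\[
2t^{-2}\int_0^tsk(s)\,ds+\sqrt{2/t}+N
\]
is admissible and larger than $k$. We may therefore always assume that $k$ is $C^1$ and
\begin{equation}\label{e-k}
k\ge N,\qquad k^2\ge2/t,\qquad-2k/t\le k'\le0 .
\end{equation}

\section{Preservation of the K\"ahler condition}\label{s-kahler}

We prove Theorem \ref{t-1} for arbitrary parallel tensors. For holonomy under flows of bounded curvature, see \cite{H86,Ko}.

\begin{thm}\label{t-hol}
Let $g(t)$ be a complete Ricci flow satisfying \eqref{e-hyp} with $k$ admissible. Then every $g(0)$-parallel tensor $\sigma_0$, extended to be constant in the Uhlenbeck gauge, is $g(t)$-parallel for all $t$.
\end{thm}

\begin{proof}
Normalize $|\sigma_0|=1$, and solve $\Box\sigma=0$ with initial value $\sigma_0$ and $|\sigma|\le1$. Put $w=1-|\sigma|^2$ and $f=|\n\sigma|^2$. By \eqref{e-comm},
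\[
\Box w=2f,\qquad\Box f\le-2|\n^2\sigma|^2+b|\Rm|f\le-\frac{|\n f|^2}{2f}+b|\Rm|f,
\]
where $b$ depends only on $m$ and the type of $\sigma$. Let $\Lambda=b+4$.

Given a large $r_0$, choose $t_0>0$ with $|\Rm|\le k(t_0)^2$ on the compact set $\{\theta\le r_0\}$. Define
\[
k_0(t)=k(\max\{t,t_0\}),\quad 1+r(t)=(1+r_0)e^{-\Lambda\int_0^tk_0},\quad\lambda=k_0(1+r).
\]
Since $\int_0^Tk_0\le\int_0^Tk$, we have $\min r\to\infty$ as $r_0\to\infty$. By \eqref{e-k}, $0\le-\lambda'/\lambda\le(1+\Lambda)k_0^2$. Hence \eqref{e-lambda} holds for large $r_0$.

On $\{z\le0\}$ we have $|\Rm|\le\lambda^2$. This follows from \eqref{e-hyp} for $t\ge t_0$, and from the choice of $t_0$ for $t\le t_0$. The two parts of Lemma \ref{l-speed} now give $f\le C\lambda^2e^z$ on $\{z\le-1\}$, with $C$ independent of $r_0$. At a fixed $(x,t)$ we eventually have $z\le-\lambda$, and $\lambda\to\infty$ as $r_0\to\infty$. So $\n\sigma=0$, and then $\p_t\sigma=\Delta\sigma=0$.
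\end{proof}

\begin{proof}[Proof of Theorem \ref{t-1}]
Apply Theorem \ref{t-hol} to $J$. It gives parallel orthogonal complex structures $J(t)$ for $g(t)$. As endomorphisms of $TM$ they satisfy $\frac d{dt}J(t)=[\Ric,J(t)]$. This vanishes because $(g(t),J(t))$ is K\"ahler. Thus $J(t)=J$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-1}]
The flow is K\"ahler by Theorem \ref{t-1}. Let $I$ be the curvature tensor of complex projective space, and let $\Theta(x,t)\ge0$ be the least number such that $\Rm+\Theta I$ has nonnegative bisectional curvature. By \cite[Proposition 2.2]{BCW}, along any K\"ahler--Ricci flow $\Box\Theta\le R\Theta+C(m)\Theta^2$ in the barrier sense. Since $\Theta\le C(m)|\Rm|$, we get $\Box\Theta\le b|\Rm|\Theta$ with $b=b(m)$. With $\lambda$ and $r$ chosen as above, Lemma \ref{l-speed}(ii) gives $\Theta\le C\lambda^2e^z\to0$.
\end{proof}

\begin{rem}\label{r-sharp}
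On $\mathbb R\times(0,1]$ let $f=\exp\big(-t^{-1}(\log\frac1t-x)_+^2\big)$. This function is bounded and locally $C^{1,1}$, it vanishes to infinite order at $t=0$, and $\Box f\le3t^{-2}f$. So the linear uniqueness statement used above fails for potentials of size $t^{-2}$.
\end{rem}

\section{An estimate for the self-dual curvature}\label{s-half}

In this section $M$ is an oriented four-manifold, and $g(t)$ is a complete Ricci flow on $M\times[-2,2]$ with $|R|\le1$. The letters $c,C$ denote positive absolute constants. Fix $x\in M$, let $U=B_0(x,30)$, and let $\V$ be the $g(0)$-volume of $U$.

Let $G(y,t;y',s)$ be the minimal positive heat kernel, which is the limit of the Dirichlet kernels of an exhaustion \cite[Theorem 24.40]{Chow}. Let $P_{t,s}$ be the corresponding operator. From the Dirichlet kernels it inherits the bounds $\int G\,dV_s(y')\le1$ and $\int G\,dV_t(y)\le e^{t-s}$.

For compact flows, bounds of the following kind are due to Bamler \cite{Ba}. See also \cite{BZ,DD} for heat kernels under scalar curvature bounds. We give a direct proof, since we need the exact power of $t-s$ with no bound on $\Rm$.

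\begin{lma}\label{l-kernel}
For $0\le s<t\le1$, $y\in M$ and $y'\in U$,
\[
G(y,t;y',s)\le C(t-s)^{-2}\V^{-1}.
\]
\end{lma}

\begin{proof}
{\it Step 1.} We prove a version of the Li--Yau estimate of Zhang and Zhu \cite{ZZ} with the sharp leading term. Let $l=\log G(\cdot,\cdot;y',s)$ and $\mathcal L=\Box-2\n l\cdot\n$. Then
\[
\mathcal L|\n l|^2=-2|\n^2l|^2,\qquad
\mathcal L\Delta l=2|\n^2l|^2+2\la\Ric,\n^2l+dl\otimes dl\ra .
\]
The function $h=9-(2-R)^2$ takes values in $[0,8]$, and
\[
\mathcal Lh\ge4|\Ric|^2+2|\n R|^2-12|\n l||\n R|\ge4|\Ric|^2-18|\n l|^2 .
\]
For $0<\e\le\frac14$ put $Q=-\Delta l-\e|\n l|^2-4\e^{-2}h$. By Young's inequality,
\[
\mathcal LQ\le-(2-3\e)|\n^2l|^2+\tfrac18\e^2|\n l|^4+72\e^{-2}|\n l|^2 .
\]
Where $Q>0$ we have $|\n^2l|^2\ge\frac14(Q+\e|\n l|^2)^2$. So where $Q>288\e^{-3}$,
\[
\mathcal LQ\le-\tfrac14(2-3\e)Q^2-\tfrac14\e|\n l|^2Q .
\]
Apply Lemma \ref{l-ric} from initial times decreasing to $s$. With $\tau=t-s$ it gives
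\[
\p_tl=\Delta l+|\n l|^2\ge-(2+5\e)\tau^{-1}-C\e^{-3}.
\]
Choosing $\e=\tau^{1/4}/8$ at each time, we get $\p_tl\ge-2/\tau-C\tau^{-3/4}$. Hence
\begin{equation}\label{e-k1}
G(y,t;y',s)\le C(t-s)^{-2}G(y,2;y',s).
\end{equation}

{\it Step 2.} Let $P=P_{0,-1}$. We claim that for $0\le f\in C_c^\infty(M)$,
\begin{equation}\label{e-k2}
\sup_U(Pf)^2\le C\V^{-1}\int f^2\,dV_{-1}.
\end{equation}
We follow F.-Y. Wang \cite{FW}. First add a positive constant to $f$, and let $u=P_{t,-1}(f^q)$ with $1\le q\le2$. By Lemma \ref{l-v}, $|\n u|$ is bounded. The function $(t+1)|\n u|^2/u+u\log u$ is then a bounded subsolution, so at $t=0$ it is at most $P(f^q\log f^q)$. For $\Psi=q^{-1}\log P(f^q)$ this says that $|\n\Psi|^2\le\p_q\Psi$.

Join $y_1,y_2\in U$ by a minimizing $g(0)$-geodesic parametrized by $q\in[1,2]$. Along it, $\frac d{dq}\Psi\ge|\n\Psi|^2-60|\n\Psi|\ge-900$. Thus $(Pf)^2(y_1)\le CP(f^2)(y_2)$. Let the added constant tend to zero and integrate over $y_2\in U$ to get \eqref{e-k2}.

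{\it Step 3.} Now let $u=G(y,2;\cdot,\cdot)$, $l=\log u$ and $Q=-2\Delta l-|\n l|^2+R$. As in \cite{Cao,KZ}, we use Perelman's identity \cite{P}:
\[
(-\p_t-\Delta-2\n l\cdot\n)Q=-2|\Ric-\n^2l|^2\le-\tfrac18\big(Q+R+|\n l|^2\big)^2 .
\]
Where $Q>2$, the right side is at most $-\frac1{32}Q^2-\frac18|\n l|^2Q$. Lemma \ref{l-v}, applied at time $-2$ to a distance function, gives an exhaustion function $v$ with $|\n v|\le1$ and $|\p_tv|=|\Delta v|\le C$ for $t\ge-1$. So Lemma \ref{l-ric} applies to the time-reversed family, starting at $t=\frac32$. It gives $Q\le C$ for $|t|\le1$. For these times,
\begin{equation}\label{e-k3}
\begin{split}
\p_tl&=\tfrac12\big(Q+R-|\n l|^2\big)\le C,\\
\Box\sqrt u&=\big(\tfrac12Q-\tfrac14|\n l|^2\big)\sqrt u\le C\sqrt u .
\end{split}
\end{equation}
Thus $f=e^{-C(t+1)}\sqrt u$ is a subsolution of the {\it forward} heat equation, and $\int f^2\,dV_t\le1$.

Let $0\le f_0\le f(\cdot,-1)$ be smooth with compact support. Put $h=(f-P_{t,-1}f_0)_+\le f$ and $\zeta=\varphi(v/r)$. Integration by parts gives
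\[
\frac d{dt}\int\zeta^2h^2\le\int\zeta^2h^2+\frac Cr .
\]
Letting $r\to\infty$, we find $\int h^2\,dV_0\le e\int(f-f_0)^2\,dV_{-1}$. Now let $f_0\to f(\cdot,-1)$ in $L^2$ and use \eqref{e-k2}. We obtain $u(\cdot,0)\le C\V^{-1}$ on $U$. By \eqref{e-k3}, $u(y',s)\le Cu(y',0)$. Together with \eqref{e-k1} this proves the lemma.
\end{proof}

Let $F$ be the curvature of the bundle $\Lambda^+$ of self-dual $2$-forms. Write $F=A+A^-$, where $A$ is self-dual and $A^-$ is anti-self-dual as a $2$-form. Up to constant factors, $A$ is the symmetric endomorphism $W^++R/12$ of $\Lambda^+$, and $A^-$ is the trace-free Ricci tensor. By \cite{H86},
\begin{equation}\label{e-A}
|\Box A|\le C(|A|^2+|\Ric|^2).
\end{equation}
Put $Y_j=\n_iF_{ij}$. The Bianchi identity and self-duality give
\begin{equation}\label{e-bianchi}
\n_iA_{ij}=\n_iA^-_{ij}=\tfrac12Y_j,\qquad\la A_{ij},A_{kj}\ra=\tfrac14|A|^2\delta_{ik}.
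\end{equation}
Since $\p_tF_{ij}=\n_iY_j-\n_jY_i+R_{ik}F_{kj}+R_{jk}F_{ik}$, it follows that
\begin{equation}\label{e-YM}
\p_t|A|^2\le4\n_i\la Y_j,A_{ij}\ra-2|Y|^2+C\big(|R||A|^2+|\Ric|^2|A|\big).
\end{equation}

We also need a refined Kato inequality. Where $A\ne0$, write $\n A=\alpha\otimes A/|A|+S$ with $\alpha=\n|A|$. Then $|\n A|^2=|\alpha|^2+|S|^2$. Taking the divergence and using \eqref{e-bianchi}, we get $|\alpha|\le C(|Y|+|S|)$. Hence
\begin{equation}\label{e-kato}
|\n A|^2-|\alpha|^2\ge c|\n A|^2-C|Y|^2 .
\end{equation}
Where $A=0$ this holds with $\alpha=0$.

\begin{prop}\label{p-half}
There is an absolute constant $\kappa\in(0,1)$ with the following property. If $|R|\le\kappa$ on $M\times[-2,2]$ and $|A|\le\kappa$ on $B_0(x,30)\times\{0\}$, then $|A|(x,1)\le1$.
\end{prop}

On closed four-manifolds with bounded scalar curvature, Simon \cite{Si} and Bamler--Zhang \cite{BZ} obtained global $L^2$ bounds for the curvature. Our proof rests on a local $L^2$ bound for $A$ in which $W^-$ does not appear.

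\begin{proof}
Let $v$ be given by Lemma \ref{l-v} with $s=0$ and $v_0=d_0(x,\cdot)$, and put $\rho=30-v-20\sqrt t$. For $0<t\le1$ we have $|\Delta v|\le4t^{-1/2}$, so
\[
|\n\rho|\le1,\quad\p_t\rho\le-6,\quad(\p_t+\Delta)\rho\le0,\quad\Box\rho=-10t^{-1/2}.
\]
Moreover $\rho\le30$, $\rho(x,1)\ge2$, and $\{\rho(\cdot,t)>0\}\subset U$. In Steps 1 and 2 we work on $\{\rho>0\}$, whose time slices have volume at most $e\V$. Set $a=(|A|^2+\rho^{-2})^{1/2}$ and
\[
\G=\frac{|\n A|^2}a+\frac{a|\Ric|^2}\kappa+a|\n^2v|^2,\qquad
\mathcal D=\rho^6|Y|^2+\rho^5|A|^2 .
\]
Note that $a^{-1}\le\rho\le30$ and
\begin{equation}\label{e-lower}
\rho^3a\le\rho^5a^2+\rho\le\rho^5|A|^2+C .
\end{equation}

{\it Step 1: control of $\G$.} We have $|\n a|^2\le|\alpha|^2+|\n\rho^{-1}|^2$ and
\[
a\Box a=\la A,\Box A\ra+\rho^{-1}\Box\rho^{-1}-\big(|\n A|^2+|\n\rho^{-1}|^2-|\n a|^2\big).
\]
By \eqref{e-A} and \eqref{e-kato}, there is an absolute $\beta\in(0,1)$ such that
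\[
\Box a\le-2\beta\frac{|\n A|^2}a+C\big(\rho|Y|^2+a^2+|\Ric|^2+t^{-1/2}\rho^{-2}\big).
\]
The function $H=3+R/\kappa-|\n v|^2$ takes values in $[1,4]$ and satisfies $\Box H=2|\Ric|^2/\kappa+2|\n^2v|^2$. For $f=aH^{-\beta}$, Young's inequality gives
\[
\Box f\le H^{-\beta}\Big(\Box a-\beta a\frac{\Box H}H+\beta\frac{|\n a|^2}a\Big).
\]
Here $|\n a|^2/a\le|\n A|^2/a+\rho^{-3}$. For small $\kappa$ the term $C|\Ric|^2$ is absorbed by the one containing $\Box H$. Therefore
\[
\Box f\le-c\,\G+C\big(\rho|Y|^2+a^2+t^{-1/2}\rho^{-3}\big).
\]
Also $(\p_t+\Delta-R)\rho^5\le C\rho^3$. Since $\rho f$ extends smoothly across $\{\rho=0\}$, we may integrate by parts without boundary terms. Using \eqref{e-lower}, we obtain
\begin{equation}\label{e-I}
\frac d{dt}\int\rho^5f\le\int\big(-c\rho^5\G+C\mathcal D\big)+Ct^{-1/2}\V .
\end{equation}

{\it Step 2: the $L^2$ bound.} Multiply \eqref{e-YM} by $\chi=\rho_+^6$ and integrate. In the divergence term, substitute $Y_j=2\n_kA^-_{kj}$ and integrate by parts twice:
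\[
\int\chi\n_i\la Y_j,A_{ij}\ra
=2\int\Big(\n_k\n_i\chi\,\la A^-_{kj},A_{ij}\ra+\n_i\chi\,\la A^-_{kj},\n_kA_{ij}\ra\Big).
\]
Thus this term and the last term of \eqref{e-YM} contribute at most
\[
C\int|\Ric|\big(\rho^5a|\n^2v|+\rho^4a+\rho^5|\n A|+\rho^6a|\Ric|\big)
\le C\sqrt\kappa\int(\rho^5\G+\rho^3a).
\]
Since $\p_t\chi\le-36\rho^5$, for small $\kappa$ we get
\begin{equation}\label{e-II}
\frac d{dt}\int\rho^6|A|^2\le\int\big(-\mathcal D+C\sqrt\kappa\,\rho^5\G\big)+C\sqrt\kappa\,\V .
\end{equation}
Add $C'\sqrt\kappa$ times \eqref{e-I} to \eqref{e-II}. Taking first $C'$ large and then $\kappa$ small makes the coefficients of $\G$ and $\mathcal D$ negative. Integrate in time from $t'>0$ and let $t'\to0$. The hypothesis at $t=0$ gives
\begin{equation}\label{e-L2}
\int\rho_+^6|A|^2\,dV_t\le C\sqrt\kappa\,\V\qquad(0\le t\le1).
\end{equation}

{\it Step 3: the pointwise bound.} Let $\sigma=\min\{\sqrt t,(\rho-1)_+\}$. Since $\sigma(x,1)=1$, it suffices to show that $\sigma^2|A|<1$ on $M\times[0,1]$. Suppose not, and let $(y,s)$ be a maximum point of $\sigma^2|A|$. Put $\sigma_0=\sigma(y,s)$ and $Q=|A|(y,s)$, so that $Q\ge\sigma_0^{-2}\ge1$. Let $\delta=\kappa^{1/8}\le\frac12$ and $\tau=\delta/Q$. On the compact set
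\[
\Omega=\{|v-v(y,s)|\le\sigma_0/2,\ s-\tau\le t\le s\}
\]
we have $\sigma\ge\sigma_0/2$, and hence $\rho\ge1$ and $|A|\le4Q$.

By \eqref{e-A}, for suitable $C$ the function $h=|A|-C(R+\kappa)$ satisfies $\Box h\le CQ^2$ on $\Omega\cap\{h>0\}$. Write $t'=t-s+\tau$. The maximum principle on $\Omega$ gives
\[
h\le P_{t,s-\tau}(\rho_+^3|A|)+CQ^2t'+16Q\sigma_0^{-2}\big((v-v(y,s))^2+2t'\big).
\]
At $(y,s)$ the first term on the right is at most $C\kappa^{1/4}/\tau$, by the Cauchy--Schwarz inequality, Lemma \ref{l-kernel} and \eqref{e-L2}. Hence
\[
Q\le C\big(\kappa+\kappa^{1/4}\delta^{-1}+\delta\big)Q\le C\kappa^{1/8}Q .
\]
This is false for small $\kappa$.
\end{proof}

\section{K\"ahler surfaces with a scalar curvature bound}\label{s-surface}

The two previous estimates now support each other. Where $A$ is controlled, Lemma \ref{l-speed} shows that the flow is nearly K\"ahler, and this bounds $A$ by the scalar curvature. Proposition \ref{p-half} then carries the control of $A$ forward in time.

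\begin{proof}[Proof of Theorem \ref{t-2}]
Orient $M$ by $J$. Let $\omega$ be a section of $\Lambda^+$ with $\Box\omega=0$ and $|\omega|\le1$, whose initial value is the K\"ahler form scaled to length one. Put $\xi=\n\omega$ and $w=1-|\omega|^2$. By \eqref{e-comm},
\begin{equation}\label{e-xi}
\Box w=2|\xi|^2,\qquad\Box|\xi|^2\le-2|\n\xi|^2+C(|A|+|\Ric|)|\xi|^2 .
\end{equation}

We have $F_{ij}\omega=\n_i\xi_j-\n_j\xi_i$, and $\mathfrak{so}(\Lambda^+)\cong\Lambda^+$ acts by the cross product. So if $\pi$ is the projection onto $\omega^\perp$, then $|\omega||\pi\circ A|\le C|\n\xi|$. Since $A$ is symmetric, this controls all its entries except the diagonal one in the direction of $\omega$. That entry is determined by the others and by the trace, which is a multiple of $R$. Together with \eqref{e-A}, this gives an absolute $c_1\ge1$ such that
\begin{equation}\label{e-c1}
|\omega||A|\le c_1\big(|\n\xi|+|\omega||R|\big),\qquad\Box|A|\le c_1\big(|A|^2+|\Ric|^2\big).
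\end{equation}
Put $c_2=2(4c_1+1)$ and $b_0=2c_2/\kappa$.

Fix $T'<T$, and assume \eqref{e-k} with $N\ge c_0$ and $N^{-2}\le T-T'$. Since $R\ge-2/t$, we have $|R|\le k^2$. Given $r_0$, choose $t_0>0$ with $|R|+|A|\le k(t_0)^2$ on $\{\theta\le r_0\}$. On $[0,T']$ define
\[
\lambda(t)=k(\max\{t,t_0\}),\qquad K=\lambda^2,\qquad r(t)=r_0-\Lambda\int_0^t\lambda ,
\]
where $\Lambda$ is a large absolute constant. Then \eqref{e-lambda} holds, $0\le-K'\le2K^2$, and $|R|\le K$ on $\{z\le0\}$. The constants $c,C,L$ below are absolute and do not depend on $\Lambda$.

{\it Step 1.} Suppose that for some $t_1\le T'$,
\begin{equation}\label{e-boot}
|A|\le b_0K\quad\text{on }\{z\le0,\ t\le t_1\}.
\end{equation}
We work on this set. The function $H=2+R/K$ takes values in $[1,3]$, and $\Box H\ge2|\Ric|^2/K-2K$. Let $f=H^{-1/4}|\xi|^2$. In $\Box f$, the term containing $\Box H$ absorbs $C|\Ric||\xi|^2$ up to $CK|\xi|^2$. So \eqref{e-xi} gives
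\[
H^{1/4}\Box f\le-2|\n\xi|^2+|\xi||\n\xi|\frac{|\n H|}H-\frac5{16}|\xi|^2\frac{|\n H|^2}{H^2}+CK|\xi|^2 .
\]
The first three terms form a negative definite quadratic form. Hence
\[
\Box f\le-c|\n\xi|^2-c\frac{|\n f|^2}f+CKf ,
\]
where the middle term is omitted if $f=0$. By Lemma \ref{l-speed}(i), $f\le CK$ on $\{z\le-1\}$.

Next let $Z=\big(|A|-c_1(R+3K)\big)_+$. Where $Z>0$ we have $|A|\ge2c_1K$, so $|\omega||A|\le2c_1|\n\xi|$ by \eqref{e-c1}. At such points,
\[
\Box Z\le C|A|^2=C\big(|\omega|^2|A|^2+w|A|^2\big)\le C\big(|\n\xi|^2+K^2w\big).
\]
The resulting inequality holds everywhere in the barrier sense. For a large absolute $C_1$, the function $\Theta=Z+C_1f+Kw$ therefore satisfies
\[
\Box\Theta\le CK\Theta,\qquad\Theta\le CK\qquad\text{on }\{z\le-1\}.
\]
At $t=0$ we have $\xi=0$ and $w=0$, and then $Z=0$ by \eqref{e-c1}. For large $\Lambda$, Lemma \ref{l-speed}(ii) gives
\begin{equation}\label{e-Theta}
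\Theta\le CKe^z\quad\text{on }\{z\le-1,\ t\le t_1\}.
\end{equation}
In particular, for some $L\ge1$,
\begin{equation}\label{e-improved}
|A|\le(4c_1+1)K\quad\text{on }\{z\le-L,\ t\le t_1\}.
\end{equation}

{\it Step 2.} We show that \eqref{e-boot} holds with $t_1=T'$. It holds strictly for $t\le t_0$. If it fails, there are a first time $t_1>t_0$ and a point $x$ with $z(x,t_1)\le0$ and $|A|(x,t_1)=b_0K(t_1)$. Define
\[
\ell^2=\frac\kappa{c_2K(t_1)},\qquad s=t_1-\ell^2 .
\]
By \eqref{e-k}, $\ell^2\le\min\{t_1/20,T-T'\}$. So $I=[s-2\ell^2,s+2\ell^2]$ lies in $(0,T]$. Since $t^2k$ is nondecreasing, $K\le k^2\le2K(t_1)$ on $I$. In particular $|R|\le\kappa\ell^{-2}$ on $M\times I$.

Let $y\in B_s(x,30\ell)$. By \eqref{e-dist},
\[
\theta(y,s)\le\theta(x,t_1)+46\ell\le r(s)-\Lambda\lambda(t_1)\ell^2+46\ell .
\]
The number $\mu=\lambda(t_1)\ell=(\kappa/c_2)^{1/2}$ is absolute. If $\Lambda$ is large, then $z(y,s)\le-\mu(\Lambda\mu-46)\le-L$. By \eqref{e-improved},
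\[
|A|(y,s)\le c_2K(t_1)=\kappa\ell^{-2}.
\]
Now apply Proposition \ref{p-half} to $\ell^{-2}g(s+\ell^2t)$. It gives $|A|(x,t_1)\le\ell^{-2}=\frac12b_0K(t_1)$, a contradiction.

{\it Step 3.} Thus \eqref{e-Theta} holds up to time $T'$. Fix $(x,t)$ with $0<t\le T'$ and let $r_0\to\infty$. We have $1\le\lambda(t)\le k(t)$ and $r(t)\ge r_0-\Lambda\int_0^Tk$. So $z(x,t)\to-\infty$, and $\xi(x,t)=0$. Since $T'<T$ was arbitrary, $\omega$ is parallel on $M\times[0,T]$ and $\p_t\omega=0$. We conclude as in the proof of Theorem \ref{t-1}.
\end{proof}

\section{Ricci-flat initial metrics}\label{s-spin}

A simply connected Ricci-flat K\"ahler manifold of complex dimension $n$ has holonomy in $SU(n)$. It is therefore spin and carries a nonzero parallel spinor \cite{MW}. So Theorem \ref{t-3} is a special case of the following.

\begin{thm}\label{t-spin}
Let $g_0$ be a complete metric whose universal cover carries a nonzero parallel spinor. Then every complete Ricci flow with $g(0)=g_0$ is static.
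\end{thm}

Combining the Lichnerowicz formula with $R\ge0$ to obtain rigidity goes back to Witten \cite{Wi}. See \cite{DWW} for the stability of metrics with parallel spinors, and \cite{BO} for spinors along the Ricci flow. What makes the idea work without curvature bounds is the pointwise inequality \eqref{e-dirac} below.

\begin{proof}
Lift the flow to the universal cover. Let $\psi$ solve $\Box\psi=0$ with $|\psi|\le1$, starting from a parallel spinor of length one. Put $w=1-|\psi|^2$, so that $\Box w=2|\n\psi|^2$. Let $D$ be the Dirac operator. We use the standard identities \cite{Fr}
\begin{equation}\label{e-spin}
\sum_je_j\cdot F_{ij}=-\tfrac12\Ric(e_i)\,\cdot\,,\qquad D^2=-\Delta+\tfrac14R .
\end{equation}
By the first, a metric with a nonzero parallel spinor is Ricci-flat. Hence $R\ge0$ along the flow, and it suffices to prove that $w\equiv0$.

{\it Step 1.} By \eqref{e-comm} and \eqref{e-spin}, $\Box D\psi=\sum_i\Ric(e_i)\cdot\n_i\psi$. So $\Box|D\psi|\le|\Ric||\n\psi|$ where $D\psi\ne0$. For $\mu,\e>0$ let
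\[
f=|D\psi|-\frac{1+\e}4\Big(\mu R+\frac w\mu\Big).
\]
Then $f=0$ at $t=0$. Where $f>0$ we have $f^2\le|D\psi|^2\le m|\n\psi|^2$, and
\[
\Box f\le|\Ric||\n\psi|-\frac{1+\e}2\Big(\mu|\Ric|^2+\frac{|\n\psi|^2}\mu\Big)\le-\frac\e{2m\mu}f^2 .
\]
By Lemma \ref{l-ric}, $f\le0$. Letting $\e\to0$ and optimizing in $\mu$, we get
\begin{equation}\label{e-dirac}
4|D\psi|^2\le Rw .
\end{equation}

Let $X_j=\operatorname{Re}\la e_j\cdot D\psi,\psi\ra$, so that $|X|\le|D\psi|$. By \eqref{e-spin},
\[
\p_tw=-2\operatorname{Re}\la\Delta\psi,\psi\ra=2\dv X+2|D\psi|^2-\tfrac12R(1-w).
\]
Since $\p_tdV=-R\,dV$, inequality \eqref{e-dirac} yields
\begin{equation}\label{e-cons}
\p_t(w\,dV)\le\big(2\dv X-\tfrac12R\big)dV .
\end{equation}

{\it Step 2.} We construct weights against which \eqref{e-cons} can be integrated. Let $v$ be given by Lemma \ref{l-v} with $s=0$ and $v_0=d_0(x_0,\cdot)$, and put $\chi=e^{-v}$. As $g_0$ is Ricci-flat, $\int\chi\,dV_0<\infty$. We do not know that $v$ is proper, so we also use
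\[
\zeta=\big(1-\e(\theta+c_0t)\big)_+ .
\]
This function is Lipschitz with compact support, $|\n\zeta|\le\e$, and $\Box\zeta\le0$ in the sense of distributions. The differential inequalities below are understood in integrated form.

The function $E=\chi(|\psi|^2+32)$ satisfies
\[
\Box E\le\chi(4-|\n\psi|^2),\qquad|\n E|\le E+2\chi|\n\psi| .
\]
Using $R\ge0$, $32\chi\le E$ and Young's inequality, we find
\[
\begin{split}
\frac d{dt}\int E\zeta^2&\le\int\big(\zeta^2\Box E+4\zeta|\n E||\n\zeta|-2E|\n\zeta|^2\big)\\
&\le5\int E\zeta^2-\frac12\int\chi\zeta^2|\n\psi|^2 .
\end{split}
\]
Apply Gronwall's inequality and let $\e\to0$. This gives
\begin{equation}\label{e-finite}
\int_0^T\!\!\int\chi\big(1+|\n\psi|^2\big)\,dV_t\,dt<\infty .
\end{equation}

{\it Step 3.} Multiply \eqref{e-cons} by $\chi\zeta$ and integrate. Since $\Box\zeta\le0$, we have $\int w\chi\,\p_t\zeta\le-\int\la\n(w\chi),\n\zeta\ra$. Hence
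\[
\frac d{dt}\int w\chi\zeta\le\int\chi\zeta\Big(2|D\psi|+w|\Delta v|-\frac R2\Big)+C(m)\e\int\chi\big(1+|\n\psi|^2\big).
\]
By \eqref{e-dirac} and Lemma \ref{l-v},
\[
2|D\psi|\le\frac R4+w,\qquad w|\Delta v|\le\frac R4+2w+w\sqrt{2m/t}.
\]
The scalar curvature cancels, and we are left with
\[
\frac d{dt}\int w\chi\zeta\le\big(3+\sqrt{2m/t}\big)\int w\chi\zeta+C(m)\e\int\chi\big(1+|\n\psi|^2\big).
\]
Since $w=0$ at $t=0$, Gronwall's inequality and \eqref{e-finite} give $\int w\chi\zeta\,dV_t\le C\e$, with $C$ independent of $\e$. Letting $\e\to0$ shows that $w\equiv0$. Then $\n\psi=0$, so every $g(t)$ is Ricci-flat and the flow is static.
\end{proof}

\end{document}
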